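\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\cost}{cost}

\title{Zero-sum cycles and butterfly minors in regular digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite abelian group $A$ with invariant factors $n_1,\ldots,n_r$, write $d^*(A):=\sum_i(n_i-1)$. We prove that every regular digraph of degree at least $Cd^*(A)$, with edges weighted by $A$, has a directed cycle of weight zero, where $C$ is an absolute constant. This is tight up to the value of $C$, for every $A$. For $A=\Z_p^k$ it lowers the best known bound on the degree from $O(p^k)$ to $O(pk)$. The proof rests on a structural theorem for regular digraphs, which also shows that every $d$-regular digraph has a complete butterfly minor of order $\Omega(d/\sqrt{\log d})$. This too is tight.
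\end{abstract}

\section{Introduction}

A typical problem in zero-sum Ramsey theory asks how large a structure must be before every weighting of it by a given group contains a prescribed substructure of weight zero. The subject began with the theorem of Erd\H{o}s, Ginzburg and Ziv~\cite{EGZ}, and is surveyed by Caro~\cite{Caro}. Here the structure is a digraph $\G$ with a \emph{weighting} $w:E(\G)\to A$, where $A$ is a finite abelian group. We look for a \emph{zero-sum cycle}, that is, a directed cycle whose weights add up to $0$.

Let $f(A)$ be the least order of a complete digraph in which every weighting has a zero-sum cycle. Alon and Krivelevich~\cite{AK} introduced this parameter for cyclic groups. M\'esz\'aros and Steiner~\cite{MS} showed that $f(A)\le 8|A|$, and the constant was subsequently reduced in~\cite{AACGMM,BBK,CGHS}. Letzter and Morrison~\cite{LM} discovered that $f(A)$ can be far smaller than $|A|$. They proved that $f(\Z_p^k)=O(pk(\log k)^2)$ for prime $p$, asked whether $O(pk)$ is the truth, and asked what happens for other groups. Christoph, Knierim, Martinsson and Steiner~\cite{CKMS} improved the bound to $O(pk\log k)$, and to $5k$ when $p=2$.

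The problem for sparse digraphs is older. Thomassen~\cite{Tho} showed that no bound on the minimum out-degree forces even a cycle of even length, whereas Friedland~\cite{Fri} proved that every $7$-regular digraph has one. The method of Alon and Linial~\cite{AL} gives a zero-sum cycle in every regular digraph of degree at least a constant times $|A|\log|A|$. Recently Sivashankar~\cite{Siv} proved that degree $e^3(|A|-1)$ suffices, also for non-abelian groups. These bounds are at least linear in $|A|$, while the arguments of~\cite{LM,CKMS} use the completeness of the digraph throughout.

Our main result determines the degree that is needed, up to an absolute constant, for every finite abelian group. Write $A\cong\Z_{n_1}\times\cdots\times\Z_{n_r}$ with $n_r\mid\cdots\mid n_1$, and define
\[
d^*(A):=\sum_{i=1}^r(n_i-1).
\]

\begin{theorem}\label{thm:main}
There is a constant $C$ such that the following holds for every non-trivial finite abelian group $A$. If $\G$ is a $d$-regular digraph with $d\ge Cd^*(A)$, then every weighting $w:E(\G)\to A$ has a zero-sum cycle.
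\end{theorem}

To see that this is tight, let $e_i$ generate the $i$th factor of $A$. Take a complete digraph on $d^*(A)$ vertices, split it into parts of sizes $n_1-1,\ldots,n_r-1$, and give weight $e_i$ to all edges whose tail is in the $i$th part. This digraph is $(d^*(A)-1)$-regular and has no zero-sum cycle.

Thus the threshold for $\Z_q^k$ has order $qk$, whether or not $q$ is prime. For complete digraphs our proof gives $f(A)\le 560d^*(A)+2$, which answers the questions of Letzter and Morrison mentioned above. For undirected graphs no regularity is needed. The next result should be compared with a theorem of Diwan~\cite{Diw}, which requires minimum degree $2|A|-1$.

\begin{corollary}\label{cor:graphs}
There is a constant $C'$ such that, for every non-trivial finite abelian group $A$, every graph of average degree at least $C'd^*(A)$ whose vertices and edges are weighted by $A$ has a cycle of total weight zero.
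\end{corollary}

We reach arbitrary regular digraphs through a structural theorem which does not mention groups. Say that $\G$ is \emph{$(t,L)$-linked} if it has at least $t+2$ vertices and, for every set $Z$ of at most $t$ vertices and all distinct $u,v\notin Z$, there is a path of length at most $L$ from $u$ to $v$ in $\G\setminus Z$.

\begin{theorem}\label{thm:structure}
There are constants $c>0$ and $L$ such that, for all sufficiently large $d$, every $d$-regular digraph has a butterfly minor which is $(t,L)$-linked and has at most $t/c$ vertices, for some $t\ge cd$.
\end{theorem}

This is a directed counterpart of Mader's lemma~\cite{Mad} that a graph of average degree at least $2k$ has a minor with at most $2k$ vertices and minimum degree at least $k$. The closest earlier result that we know of is due to Steiner~\cite{Ste}, who showed that the directed tree-width of a regular digraph is at least linear in its degree. Theorem~\ref{thm:structure} yields an analogue of the theorem of Kostochka~\cite{Kos} and Thomason~\cite{Thn}.

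\begin{theorem}\label{thm:clique}
Every $d$-regular digraph has a complete digraph of order $\Omega(d/\sqrt{\log d})$ as a butterfly minor.
\end{theorem}

The bound is tight: take a regular spanning subgraph of linear degree in a dense random graph, replace each edge by two opposite edges, and apply~\cite{BCE}.

In Section~\ref{sec:sumsets} we prove the statement about subset sums that we need. In Section~\ref{sec:gadgets} we combine it with the gadget method of~\cite{LM,CKMS} to find zero-sum cycles in linked digraphs. Section~\ref{sec:minors} is independent of these two sections and contains the main step. There we show, by an entropy argument, that a locally sparse $d$-regular digraph has a $2d$-regular butterfly minor, and we deduce Theorem~\ref{thm:structure}. The remaining results follow in Section~\ref{sec:proofs}, and we close with some open problems in Section~\ref{sec:conc}.

\subsection{Notation and conventions}

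Logarithms are natural, and $H(\cdot)$ denotes entropy.

Digraphs have no parallel edges, but may have opposite edges. We also allow loops, which count as cycles of length one; complete digraphs have none. Paths and cycles in digraphs are directed. A non-empty digraph is \emph{$d$-regular} if all in-degrees and out-degrees equal $d$. We write $e(U)$ for the number of edges with both ends in $U$.

An edge $uv$ with $u\ne v$ is \emph{contractible} if it is the only edge leaving $u$ or the only edge entering $v$. To contract it, delete it, identify $u$ with $v$, and keep one edge from each class of parallel edges. A \emph{butterfly minor}, or simply \emph{minor}, of a digraph is obtained by deleting vertices and edges and contracting contractible edges.

For a multiset $S$ in an abelian group, $\Sigma(S)$ is the set of sums of its multisubsets, including the empty one, and $\langle S\rangle$ is the subgroup that it generates. We set $n_i:=1$ for $i>r$. We use the standard fact that the $i$th invariant factor of a subgroup of $A$ divides $n_i$.

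\section{Sumsets}\label{sec:sumsets}

The aim of this section is the following criterion for a sumset to be the whole group.

\begin{theorem}\label{thm:cover}
Let $S$ be a multiset in a finite abelian group $A$. Suppose that, for every proper subgroup $B$, at least $10d^*(A/B)$ elements of $S$ lie outside $B$. Then $\Sigma(S)=A$.
\end{theorem}

The hypothesis holds for a union of $10(p-1)$ bases of $\Z_p^k$. So the theorem replaces the result of Alon, Linial and Meshulam~\cite{ALM} used in~\cite{LM,CKMS}, which needs a further factor of $\log k$. It follows from the next lemma.

\begin{lemma}\label{lem:saturated}
Let $A$ be non-trivial and let $S$ be a multiset in $A$ with $|S|\ge10d^*(A)$. Then $\Sigma(T)=\langle T\rangle$ for some non-empty $T\subseteq S$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Let $B$ be a maximal subgroup with the property that the elements of $S$ lying in $B$ have sumset $B$; the trivial subgroup has this property. If $B\ne A$, apply Lemma~\ref{lem:saturated} in $A/B$ to the elements of $S$ outside $B$. For the resulting multiset $T$, the larger subgroup $B+\langle T\rangle$ has the same property, a contradiction.
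\end{proof}

\subsection{Proof of Lemma~\ref{lem:saturated}}

We will construct a multilinear polynomial which separates the trivial character from all others. Creating an isolated singularity and then applying a vanishing theorem is a standard technique in the study of adjoint line bundles (see~\cite{AS,Dem}), and the count of initial monomials below comes from the theory of Okounkov bodies (see~\cite{LaM}). We need two known results.

\begin{theorem}[Nadel~\cite{Nad}; see {\cite[Theorem 5.11]{Dem}}]\label{thm:nadel}
Let $\varphi\not\equiv-\infty$ be plurisubharmonic on $\C^J$, with $\varphi(z)\le\sum_{i\in J}\gamma_i\log(1+|z_i|^2)+O(1)$ and $\gamma_i<3$ for all $i$. Let $Z$ be the set of points near which $e^{-\varphi}$ is not integrable, and let $y$ be an isolated point of $Z$. Then some polynomial of degree at most one in each variable equals $1$ at $y$ and vanishes on $Z\setminus\{y\}$.
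\end{theorem}

This is the following special case of Nadel's vanishing theorem. The function $\varphi+\sum_i(3-\gamma_i)\log(1+|z_i|^2)$ defines a singular metric with strictly positive curvature on the line bundle $\mathcal O(3,\ldots,3)$ over $(\mathbb P^1)^J$. The canonical bundle is $\mathcal O(-2,\ldots,-2)$, so $H^1(\mathcal O(1,\ldots,1)\otimes\mathcal I)=0$, where $\mathcal I$ is the multiplier ideal of the metric. Hence the section of $\mathcal O(1,\ldots,1)\otimes\mathcal O/\mathcal I$ which is $1$ at $y$ and $0$ elsewhere lifts to a multilinear polynomial.

\begin{theorem}[Demailly and Koll\'ar {\cite[Theorem 0.2]{DK}}]\label{thm:dk}
Let $G$ be a polynomial in variables $x_i$, $i\in J$. Suppose that, for some positive weights $u_i$, the monomial $\prod_ix_i^N$ is the unique monomial of least weight in $G$. Then $|G|^{-2a}$ is integrable near $0$ for every $0<a<1/N$.
\end{theorem}

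Indeed, after rescaling each $x_i$ by $t^{u_i}$ and normalising, $G$ tends to $\prod_ix_i^N$ as $t\to0$, and the cited theorem shows that local integrability persists under small perturbations.

\begin{proof}[Proof of Lemma~\ref{lem:saturated}]
Write $S=\{s_1,\ldots,s_m\}$ and let $q:=n_1$ be the exponent of $A$. Let $R\subseteq\C[z_1,\ldots,z_m]$ be the ring spanned by the monomials $z^a$ with $\sum_ia_is_i=0$. Its elements are invariant under the substitution $z_i\mapsto\chi(s_i)z_i$, for every character $\chi$ of $A$. Put $x_i:=z_i-1$.

Let $\Delta$ be the simplex of non-negative vectors in $\mathbb R^m$ with sum $1$. Call $u\in\Delta$ \emph{generic} if its coordinates are linearly independent over $\mathbb Q$. For generic $u$ and $F\ne0$, let $\ini_u(F)$ be the exponent $\alpha$ which minimises $u\cdot\alpha$ among the monomials $x^\alpha$ of $F$. Let $\deg_iF$ be the degree of $F$ in $z_i$, and let $\cost(F):=\sum_i\deg_iF$. Both $\ini_u$ and $\cost$ turn products into sums.

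\begin{claim}\label{cl:cheap}
For every generic $u$ there are $F\in R$ and $N\ge1$ with $\ini_u(F)=(N,\ldots,N)$ and $\cost(F)\le2.995mN$.
\end{claim}

\begin{proof}
Put $b:=2.995m$. If the $i$th coordinate of $\ini_u(F)$ is positive, then the operator $z_i\,\partial/\partial z_i$ lowers it by one and leaves the other coordinates unchanged. This operator preserves $R$ and does not increase the cost. So it suffices to find a non-constant $F\in R$ such that all coordinates of $\ini_u(F)/\cost(F)$ exceed $1/b$.

Suppose there is none. The set of vectors $\ini_u(F)/\cost(F)$ is closed under rational convex combinations, so its convex hull avoids the open orthant $(1/b,\infty)^m$. A separating hyperplane gives a non-negative vector $\delta$ with $\sum_i\delta_i=b$ such that
\[
\delta\cdot\ini_u(F)\le\cost(F)\qquad\text{for all non-zero }F\in R.
\]
Relabel so that $\delta_1\ge\cdots\ge\delta_m$, and fix $j$ with $\delta_j>0$. Let $B:=\langle s_1,\ldots,s_j\rangle$, so that $|B|\le n_1\cdots n_j$, and let $t$ be a large multiple of $q$. The elements of $R$ which involve only $z_1,\ldots,z_j$, and have degree less than $t$ in each, form a space of dimension $t^j/|B|$. Hence they have $t^j/|B|$ distinct initial exponents $\alpha$. These lie in $\Z_{\ge0}^j$ and satisfy $\delta\cdot\alpha\le jt$, and there are $(1+o(1))(jt)^j/(j!\,\delta_1\cdots\delta_j)$ such points. Letting $t\to\infty$ gives
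\[
\delta_1\cdots\delta_j\le\frac{j^j}{j!}|B|\le\prod_{i\le j}(en_i).
\]
For $\delta_i>0$ put $\varepsilon_i:=\log(\delta_i/(en_i))$. The partial sums of the $\varepsilon_i$ are non-positive and $\delta$ is non-increasing, so $\sum_i\delta_i\varepsilon_i\le0$. As $en_i\ge\delta_i(1-\varepsilon_i)$, we obtain
\[
b=\sum_i\delta_i\le e\sum_{i\le m}n_i=e(m+d^*(A))\le1.1em<2.995m,
\]
a contradiction.
\end{proof}

Claim~\ref{cl:cheap} controls only the average of the degrees. We now vary $u$ in order to balance them.

Take a triangulation of $\Delta$ of mesh at most $1/n$. For each of its vertices $v$, choose a generic $u^v$ within distance $1/n$ of $v$, and let $F_v,N_v$ be given by the claim for $u^v$. Set $b_i(v):=\deg_iF_v/N_v$ and extend $b_i$ affinely over each simplex. Since $\sum_ib_i\le2.995m$, the functions $\beta_i:=\max(0,2.999-b_i)$ have positive sum everywhere. By Brouwer's theorem, the map $\beta/\sum_i\beta_i$ has a fixed point $u^{(n)}\in\Delta$. It satisfies $b_i(u^{(n)})<2.999$ whenever $u_i^{(n)}>0$.

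Pass to a subsequence along which $u^{(n)}$ converges to some $u$, and let $J$ be the support of $u$. Choose $0<\theta<1$ with $2\theta q/u_i<0.001$ for all $i\in J$, and then fix a large $n$ in the subsequence. Write $u^{(n)}=\sum_v\lambda_vv$ as a convex combination of the vertices of a simplex containing it. We may assume that $u^{(n)}_i>0$ for $i\in J$, and that $\|u^v-u\|_\infty\le\theta/(3m)$ for these vertices $v$. Every monomial $x^\alpha$ of $F_v$ has $u^v\cdot\alpha\ge N_v$ and total degree at most $3mN_v$, and so
\begin{equation}\label{eq:order}
u\cdot\alpha\ge(1-\theta)N_v.
\end{equation}

Let $G_v$ be the coefficient of $\prod_{i\notin J}x_i^{N_v}$ in $F_v$, a polynomial in the variables indexed by $J$. Let $P\subseteq\C^J$ be the set of points $(\chi(s_i))_{i\in J}$, where $\chi$ ranges over the characters of $A$. Then the following hold.
\begin{enumerate}[label=\rm(\roman*)]
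\item $\sum_v\lambda_v\deg_iG_v/N_v<2.999$ for all $i\in J$.
\item $\prod_{i\in J}x_i^{N_v}$ is the unique monomial of least $u^v$-weight in $G_v$.
\item For every $\pi\in P$, all monomials $(z-\pi)^\alpha$ in the expansion of $G_v$ about $\pi$ satisfy~\eqref{eq:order}.
\end{enumerate}
To see (iii), note that, by invariance, $F_v$ is a linear combination of products $\prod_i(z_i-\chi(s_i))^{\alpha_i}$ satisfying~\eqref{eq:order}, and that~\eqref{eq:order} involves only the coordinates in $J$.

Define the plurisubharmonic function
\[
\varphi:=(1-\theta)\sum_v\frac{\lambda_v}{N_v}\log|G_v|^2+2\theta\log\sum_{i\in J}|z_i^q-1|^{2/u_i}.
\]
By (i) and the choice of $\theta$, it satisfies the growth condition of Theorem~\ref{thm:nadel}. Let $Z$ be as in that theorem.

First we check that $P\subseteq Z$. For $\pi\in P$ and small $\varepsilon$, the polydisc given by $|z_i-\pi_i|\le\varepsilon^{u_i}$ has volume of order $\varepsilon^2$. On it, (iii) and $\pi_i^q=1$ give
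\[
e^{\varphi}=O\big(\varepsilon^{2(1-\theta)^2+4\theta}\big)=O(\varepsilon^2).
\]
So the integral of $e^{-\varphi}$ over the polydisc does not tend to $0$ with $\varepsilon$, and $\pi\in Z$.

Next, by (ii), Theorem~\ref{thm:dk} and H\"older's inequality, $\prod_v|G_v|^{-2(1-\theta)\lambda_v/N_v}$ is integrable near $\mathbf 1:=(1,\ldots,1)$. The second term of $\varphi$ is locally bounded on a punctured neighbourhood of $\mathbf 1$. Hence $\mathbf 1$ is isolated in $Z$.

Theorem~\ref{thm:nadel} now gives a polynomial $\sum_{I\subseteq J}c_I\prod_{i\in I}z_i$ which is $1$ at $\mathbf 1$ and $0$ on the rest of $P$. Let $T:=\{s_i:i\in J\}$. For a character $\chi$ of $\langle T\rangle$, the sum $\sum_Ic_I\chi(\sum_{i\in I}s_i)$ is therefore $1$ if $\chi$ is trivial and $0$ otherwise. By Fourier inversion, for each $a\in\langle T\rangle$ the coefficients $c_I$ with $\sum_{i\in I}s_i=a$ add up to $1/|\langle T\rangle|$. In particular $a\in\Sigma(T)$.
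\end{proof}

\section{Gadgets}\label{sec:gadgets}

In this section we find zero-sum cycles in linked digraphs.

\begin{lemma}\label{lem:linked}
Let $\G$ be $(t,L)$-linked, where $t\ge560Ld^*(A)$. Then every weighting $w:E(\G)\to A$ has a zero-sum cycle.
\end{lemma}

A complete digraph on $n$ vertices is $(n-2,1)$-linked, so this contains the bound on $f(A)$ stated in the introduction. We use gadgets as in~\cite{LM}, and select them as in~\cite{CKMS}.

\begin{definition}
A \emph{gadget} is a pair $g=(P,Q)$ of paths of length at most $L+1$, both from a vertex $u(g)$ to a different vertex $v(g)$. Its \emph{value} is $g^*:=w(Q)-w(P)$. Its vertex set is $V(P)\cup V(Q)$, which has size at most $2L+2$.
\end{definition}

\begin{theorem}[Lemma 3.2 in~\cite{CKMS}]\label{thm:ckms}
Let $\mathcal H$ be a multi-hypergraph whose edges have size at most $s$ and are labelled by elements of a matroid of rank $R\ge1$. Then either there are $R$ pairwise disjoint edges whose labels form a basis, or there are $k\ge1$ and a set $Z$ of at most $(2s-1)(k-1)$ vertices such that the labels of the edges avoiding $Z$ have rank $R-k$.
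\end{theorem}

To apply this to a general group $A\neq 0$, we slice $A$ into vector spaces. Choose a chain $1=M_0\mid M_1\mid\cdots\mid M_\ell=n_1$ which contains every $n_i$ and in which each ratio $p_j:=M_j/M_{j-1}$ is prime. Then $V_j:=M_{j-1}A/M_jA$ is a vector space over $\F_{p_j}$, and $a\mapsto M_{j-1}a+M_jA$ maps $A$ onto $V_j$. For a subgroup $B$, let $c_j(B)$ be the codimension of its image in $V_j$.

\begin{lemma}\label{lem:slices}
Every subgroup $B$ of $A$ satisfies
\[
d^*(A/B)\le\sum_{j=1}^\ell M_jc_j(B)\le8\big(d^*(A)-d^*(B)\big).
\]
\end{lemma}

\begin{proof}
Observe that $c_j(B)$ is the dimension of $M_{j-1}(A/B)/M_j(A/B)$. Each non-trivial cyclic factor $Q$ of $A/B$ contributes $1$ to this dimension for the least $j$ with $M_jQ=0$, and $M_j\ge|Q|$ for that $j$. This gives the first inequality.

For the second, let $n_i'\mid n_i$ be the invariant factors of $B$, and define $\ell_i$ by $n_i=M_{\ell_i}$. The number $p_j^{c_j(B)}$ divides
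\[
\frac{|M_{j-1}A|}{|M_{j-1}B|}=\prod_i\frac{n_i/\gcd(n_i,M_{j-1})}{n_i'/\gcd(n_i',M_{j-1})}.
\]
The $i$th factor is $1$ if $n_i'=n_i$ or $\ell_i<j$. Otherwise it is an integer dividing $n_i/M_{j-1}$, which is a product of $\ell_i-j+1$ primes. Since $M_j\le2^{j-\ell_i}n_i$ for $j\le\ell_i$, we get
\[
\sum_jM_jc_j(B)\le\sum_{i:\,n_i'\ne n_i}\ \sum_{j\le\ell_i}(\ell_i-j+1)2^{j-\ell_i}n_i\le4\sum_{i:\,n_i'\ne n_i}n_i\le8\sum_i(n_i-n_i').\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:linked}]
We may delete all loops. We use induction on $|A|$. If $A$ is trivial then any cycle will do, so suppose that it is not.

Consider the matroid which is the direct sum of $10M_j$ copies of $V_j$, for each $j\in[\ell]$. Its rank is $R=10\sum_jM_jc_j(0)$, and $20\le R\le80d^*(A)$ by Lemma~\ref{lem:slices}. For each gadget $g$ and each summand, form an edge on the vertex set of $g$, labelled by the image of $g^*$ in that summand. Apply Theorem~\ref{thm:ckms} with $s=2L+2$.

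Suppose first that we obtain $R$ disjoint gadgets $g_1,\ldots,g_R$ whose labels form a basis. Let $B$ be a proper subgroup. Among the gadgets which supply the basis of a given copy of $V_j$, at least $c_j(B)$ have values outside $B$. By Lemma~\ref{lem:slices}, at least $10d^*(A/B)$ of the values $g_i^*$ lie outside $B$. Theorem~\ref{thm:cover} thus gives $\Sigma(\{g_1^*,\ldots,g_R^*\})=A$.

Join $v(g_i)$ to $u(g_{i+1})$, with indices modulo $R$, by paths of length at most $L$ whose interiors avoid the gadgets and each other. These can be chosen one at a time, since at most $R(3L+1)\le t$ vertices are used in total. Choosing one of the two paths in each gadget now produces a cycle. The weights of these cycles form a translate of $\Sigma(\{g_1^*,\ldots,g_R^*\})$, so one of them is zero.

Suppose instead that we obtain $k$ and $Z$. Let $B$ be the subgroup generated by the values of the gadgets in $\G\setminus Z$. Then $k=10\sum_jM_jc_j(B)$, so $B\ne A$ and
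\[
|Z|+1\le7Lk\le560L\big(d^*(A)-d^*(B)\big).
\]
Fix a vertex $v_0\notin Z$ and let $\G':=\G\setminus(Z\cup\{v_0\})$. For $v\in V(\G')$, let $\phi(v)$ be the weight of some path of length at most $L$ from $v_0$ to $v$ in $\G\setminus Z$. By the definition of $B$, every path of length at most $L+1$ from $v_0$ to $v$ in $\G\setminus Z$ has weight in $\phi(v)+B$.

Given an edge $uv$ of $\G'$, take a path of length at most $L$ from $v_0$ to $u$ avoiding $Z\cup\{v\}$, and extend it by $uv$. This shows that
\[
w'(uv):=\phi(u)+w(uv)-\phi(v)\in B.
\]
Every cycle in $\G'$ has the same weight under $w$ and $w'$. As $\G'$ is $(t-|Z|-1,L)$-linked and $t-|Z|-1\ge560Ld^*(B)$, the induction hypothesis applied to $w'$ gives a zero-sum cycle.
\end{proof}

\section{Minors of regular digraphs}\label{sec:minors}

We prove Theorem~\ref{thm:structure} by means of three lemmas. The first treats digraphs which are locally sparse, and the other two treat those which are not.

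\begin{lemma}\label{lem:sparse}
There are $\gamma>0$ and $d_0$ such that the following holds for $d\ge d_0$. If $\G$ is $d$-regular and $e(U)<\gamma d^2$ whenever $|U|\le2d$, then $\G$ has a $2d$-regular minor.
\end{lemma}

\begin{lemma}\label{lem:dense}
Let $\gamma>0$, $\lambda:=e^{6/\gamma}$ and $d\ge2\lambda$. If $\G$ is $d$-regular and $e(U)\ge\gamma d^2$ for some $U$ with $|U|\le2d$, then $\G$ has a $\lfloor d/\lambda\rfloor$-regular minor on at most $2d$ vertices.
\end{lemma}

\begin{lemma}\label{lem:expander}
For every $\alpha>0$ there are $\delta>0$ and $L$ such that, for large $d$, every $d$-regular digraph on at most $d/\alpha$ vertices has a $(\delta d,L)$-linked subdigraph.
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Among the regular minors of the given digraph, let $\G$ be one whose degree $d'\ge d$ is as large as possible. It has no $2d'$-regular minor, so by Lemma~\ref{lem:sparse} it satisfies the hypothesis of Lemma~\ref{lem:dense}, with an absolute constant $\gamma$. We obtain a minor which is regular of degree $d'':=\lfloor d'/\lambda\rfloor\ge d/(2\lambda)$ and has at most $2d'\le4\lambda d''$ vertices. Apply Lemma~\ref{lem:expander} to it with $\alpha:=1/(4\lambda)$, and take $t:=\delta d''$ and $c:=\alpha\delta$.
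\end{proof}

\subsection{Cycle covers}

A \emph{cycle cover} of $\G$ is a permutation $\sigma$ of $V(\G)$ such that $v\sigma(v)$ is an edge for every $v$. Let $\per(\G)$ be the number of cycle covers, so that the empty digraph has $\per=1$. Lower bounds on permanents were already central in~\cite{Fri,Siv}. Our use of them is different, and starts from the fact that a large permanent forces a regular minor. This lets us count the cycle covers of a minor instead of controlling its degrees.

\begin{lemma}\label{lem:regular}
Let $K\ge2$ be an integer. If $\G$ has $n\ge1$ vertices and $\per(\G)\ge K^n$, then $\G$ has a $K$-regular minor.
\end{lemma}

\begin{proof}
We may assume that no minor with fewer vertices satisfies the hypothesis. Note that $n\ge2$. Given an edge $uv$ with $u\ne v$, delete all other edges leaving $u$ or entering $v$, and contract $uv$. Given a loop, delete its vertex. In either case we get a minor on $n-1$ vertices whose cycle covers correspond to the cycle covers of $\G$ using the given edge. So there are fewer than $K^{n-1}$ of these.

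Hence the probability $x_e$ that a uniformly random cycle cover uses the edge $e$ is less than $1/K$. The numbers $Kx_e$ lie in $[0,1]$ and add up to $K$ over the edges leaving, or entering, any vertex. By the integrality of flows, $\G$ has a $K$-regular spanning subdigraph.
\end{proof}

Define $\psi(x):=(1-x)\log(1-x)-x\log x$ for $x\in[0,1]$. We use the Schrijver--Gurvits inequality in the following form.

\begin{theorem}[Schrijver~\cite{Sch}, Gurvits~\cite{Gur}]\label{thm:bethe}
For every doubly stochastic matrix $(x_{uv})$ there is a random permutation $\sigma$ with $\mathbb P(\sigma(u)=v)=x_{uv}$ for all $u,v$, and with $H(\sigma)\ge\sum_{u,v}\psi(x_{uv})$.
\end{theorem}

The usual statement is that $\log\per W-\sum x_{uv}\log W_{uv}\ge\sum\psi(x_{uv})$ for every positive matrix $W$. By convex duality, the infimum of the left-hand side over $W$ is the largest entropy of a random permutation with marginals $x_{uv}$, which gives the form above.

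We record two simple facts. First, $\psi(x)\ge-x\log x-x$. Second, $\sum_i\psi(x_i)\ge0$ for every probability vector. Indeed, $\psi$ is concave and non-negative on $[0,1/2]$, which settles the case where all entries are at most $1/2$. Otherwise the entries other than the largest have sum $y<1/2$, and together they contribute at least $\psi(y)=-\psi(1-y)$.

\subsection{Proof of Lemma~\ref{lem:sparse}}

The idea is to choose a sparse set of centres and to contract an in-star and an out-star onto each of them. This should multiply the degree by a large constant, but there is no reason for the result to have even one cycle cover. We therefore start with a random family of disjoint cycles, build the stars around it, and show that the stars reveal little about the family.

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Let $n:=|V(\G)|$ and $\rho:=10^{-4}$. Throughout the proof, $o(1)$ denotes a quantity which tends to $0$ as $\gamma\to0$ and $d\to\infty$, uniformly in $\G$.

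Put $x_{uv}:=\rho/d$ for each edge $uv$ with $u\ne v$, and $x_{uv}:=0$ for the other pairs of distinct vertices. Complete this to a doubly stochastic matrix by setting $x_{vv}:=1-\rho_v$, where $\rho_v=\rho(1-1/d)$ if $v$ has a loop and $\rho_v=\rho$ otherwise. Let $\sigma$ be given by Theorem~\ref{thm:bethe}. Its cycles of length at least two form a family $\tau$ of disjoint cycles in $\G$. Let $S$ be their vertex set, and let
\[
s:=\E|S|=\sum_v\rho_v=(\rho+o(1))n.
\]
Since $\psi(1-\rho_v)\ge\rho_v\log\rho_v+\rho_v-\rho_v^2$, row $v$ contributes at least $\rho_v\log d+\rho_v\log(\rho_v/\rho)-\rho_v^2$ to the bound in Theorem~\ref{thm:bethe}. Thus
\begin{equation}\label{eq:entropy}
H(\tau)\ge s\log d-(\rho^2+o(1))n.
\end{equation}

Fix an ordering of the vertices. Starting from its first vertex, cut each cycle of $\tau$ into \emph{long segments} of three edges, followed by at most two \emph{short segments} of one edge. Let $X$ be the set of initial vertices of segments, which we call \emph{centres}, and let $\kappa:=\E|X|$. Write $m(u,v)$ for the number of walks of length two from $u$ to $v$. Call a walk $auvb$ \emph{bad} if $m(a,v)>\rho d$ or $m(u,b)>\rho d$.

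\begin{claim}\label{cl:few}
The expected number of cycles of $\tau$, and the expected number of bad long segments, are $o(n)$. In particular, $\kappa=(\rho/3+o(1))n$.
\end{claim}

\begin{proof}
The family $\tau$ is determined by $S$, the set of last vertices of its cycles, and the successors of the other vertices of $S$. If the expected number of cycles is $y$, this gives $H(\tau)\le2n+(s-y)\log d$. So $y=O(n/\log d)$ by~\eqref{eq:entropy}.

For a vertex $a$, fewer than $d/\rho$ vertices $v$ have $m(a,v)>\rho d$. Split them into $1/\rho$ sets of size at most $d$. Each of these sets, together with $N^+(a)$, spans fewer than $\gamma d^2$ edges. So at most $\gamma d^2/\rho$ walks of length two from $a$ end at such a vertex. It follows that at most $2\gamma d^3/\rho$ bad walks start at any given vertex.

To specify $\tau$, first say for each vertex whether it starts a short segment, a bad long segment, another long segment, or no segment. Then specify the segments. If the expected number of bad segments is $y'$, this gives $H(\tau)\le2n+s\log d-y'\log(\rho/(2\gamma))$. So $y'=o(n)$ by~\eqref{eq:entropy}.
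\end{proof}

Next we show that $S$ spans about as few edges as a random set of its size. The argument uses a random order of exposure, as in Radhakrishnan's proof~\cite{Rad} of Br\'egman's theorem.

\begin{claim}\label{cl:spread}
$\E\,e(S)\le(2\rho^2+o(1))dn$.
\end{claim}

\begin{proof}
Let $\ell:=\lceil\sqrt d\,\rceil$. Choose a set $T\subseteq S$, as a function of $\tau$, which meets every cycle and cuts the cycles into pieces of at most $\ell$ edges, and is as small as possible. By Claim~\ref{cl:few} we have $\E|T|=o(n)$, and hence $H(T)=o(n)$.

Take a uniformly random ordering of $V(\G)$, independent of $\tau$. Given $T$ and this ordering, reveal $\tau$ as follows: go through $T$ in order, and from each of its vertices follow $\tau$ one edge at a time until a vertex of $T$ is reached. At the moment when the successor of $v\in S$ is to be revealed, let $Y_v$ be the number of out-neighbours of $v$ already revealed to be successors of other vertices. There are then at most $d-Y_v$ possibilities, so the chain rule gives
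\[
H(\tau)\le H(T)+\E\sum_{v\in S}\log(d-Y_v)\le o(n)+s\log d-\frac1d\,\E\sum_{v\in S}Y_v.
\]
Condition on $\tau$. All but at most $\ell$ of the vertices in $N^+(v)\cap S$ are revealed as successors in a piece other than the one containing the edge out of $v$. Each of these is counted by $Y_v$ with probability $1/2$. Therefore $\E\sum_{v\in S}Y_v\ge(\E\,e(S)-\ell n)/2$, and the claim follows from~\eqref{eq:entropy}.
\end{proof}

We now build the stars. For $v\notin X$, let $e_v$ be the number of edges between $v$ and $X$, in either direction. Let $\nu_X$ be the distribution in which each $v\notin X$ independently chooses at most one of these edges, each with probability $1/(e_v+\rho d)$.

Given $\tau$, define a family of choices $\xi$ as follows. The vertices outside $S$ choose as in $\nu_X$. In each long segment $auvb$, the vertex $u$ chooses $au$ and the vertex $v$ chooses $vb$. A vertex is an \emph{out-leaf} of a centre $a$ if it chooses an edge from $a$, and an \emph{in-leaf} of a centre $b$ if it chooses an edge to $b$.

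\begin{claim}\label{cl:hidden}
$H(\tau\mid X,\xi)\ge\kappa\big(\log\frac{d}{75e\rho}-3\rho-o(1)\big)$.
\end{claim}

\begin{proof}
The law of $\xi$ given $\tau$ has relative entropy $\sum_{v\in S\setminus X}\log(e_v+\rho d)$ with respect to $\nu_X$. As $\nu_X$ depends only on $X$, the expectation of this sum bounds the mutual information $I(\tau;\xi\mid X)$.

The expected number of terms in the sum is $s-\kappa=(2\rho/3+o(1))n$. By Claim~\ref{cl:spread},
\[
\E\sum_{v\in S\setminus X}(e_v+\rho d)\le\E\,e(S)+\rho d(s-\kappa)\le5\rho d(s-\kappa).
\]
Jensen's inequality now gives $I(\tau;\xi\mid X)\le(s-\kappa)\log(5\rho d)$. Also, $H(X)\le\kappa\log(en/\kappa)$ by subadditivity. Subtracting these two bounds from~\eqref{eq:entropy},
\[
H(\tau\mid X,\xi)\ge\kappa\log d+(s-\kappa)\log\frac1{5\rho}-\kappa\log\frac{en}{\kappa}-(\rho^2+o(1))n.
\]
Substituting $s-\kappa=(2+o(1))\kappa$ and $n=(3/\rho+o(1))\kappa$ proves the claim.
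\end{proof}

Keep only the centres and the leaves, together with the chosen edges, the edges from out-leaves to in-leaves, and the edges inside $X$. Each out-leaf now has exactly one incoming edge, and each in-leaf has exactly one outgoing edge. So we may contract all chosen edges. This gives a minor $\G'$ with vertex set $X$, determined by $(X,\xi)$.

Let $\mu(a,b)$ be the number of edges of $\G$ which give rise to the edge $ab$ of $\G'$. Mapping each centre to the end of its segment gives a cycle cover $\tau'$ of $\G'$. Given $X$, $\xi$ and $\tau'$, there are at most $\prod_a\mu(a,\tau'(a))$ possibilities for $\tau$. Hence
\begin{equation}\label{eq:count}
H(\tau\mid X,\xi)\le\E\log\per(\G')+\E\sum_{a\in X}\log\mu(a,\tau'(a)).
\end{equation}

To bound the last term, condition on $\tau$ and consider a long segment $auvb$. The only out-leaf of $a$ in $S$ is $u$, and the only in-leaf of $b$ in $S$ is $v$. The vertices outside $S$ choose independently, and pick any given edge with probability at most $1/(\rho d)$. Fewer than $\gamma d^2$ edges go from $N^+(a)$ to $N^-(b)$. Allowing $2$ for the edges $ab$ and $uv$, we find that
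\[
\E\big[\mu(a,b)\mid\tau\big]\le2+\frac{m(u,b)}{\rho d}+\frac{m(a,v)}{\rho d}+\frac{\gamma}{\rho^2}.
\]
For $\gamma\le\rho^2$ this is at most $3+2/\rho$, and at most $5$ if the segment is not bad. For a short segment $ab$, the same reasoning gives the bound $1+\gamma/\rho^2\le5$. By Jensen's inequality and Claim~\ref{cl:few}, the last term of~\eqref{eq:count} is at most $\kappa(\log5+o(1))$.

Together with Claim~\ref{cl:hidden}, this shows that
\[
\E\log\per(\G')\ge\kappa\Big(\log\frac{d}{375e\rho}-3\rho-o(1)\Big)>\kappa\log(2d),
\]
provided that $\gamma$ is small and $d$ is large. So $\per(\G')>(2d)^{|X|}$ in some outcome, in which $X$ is necessarily non-empty. Lemma~\ref{lem:regular} gives a $2d$-regular minor.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:dense} and~\ref{lem:expander}}

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
Call an edge \emph{inner} if both its ends are in $U$, and \emph{outer} otherwise. Consider the doubly stochastic matrices which are supported on $E(\G)$ and equal $1/d$ on all inner edges. One exists because $\G$ is regular; let $x$ be one with minimal support. The outer edges in this support form a forest in the bipartite graph of rows and columns. Otherwise we could alternately add and subtract along a cycle until an entry vanishes.

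Let $\sigma$ be the random cycle cover given by Theorem~\ref{thm:bethe}. Let $j$ be its number of inner edges, so that $\E j=e(U)/d\ge\gamma d$. Rows outside $U$ contribute non-negatively to $\sum\psi(x_{uv})$. A row in $U$ with $i$ inner edges contributes at least $(i/d)\log d-1$. Thus
\[
H(\sigma)\ge\E j\cdot\log d-2d.
\]

Let $X,Y\subseteq U$ be the sets of tails and of heads of the inner edges of $\sigma$, and let $N$ be the number of perfect matchings from $X$ to $Y$ in $\G$. A forest has at most one perfect matching, so $X$ and $Y$ determine the outer edges of $\sigma$. Therefore $H(\sigma)\le4d\log2+\E\log N$, and
\[
\E\big[\log N-j\log(d/\lambda)\big]\ge\gamma d\log\lambda-5d>0.
\]
Fix an outcome with $N>(d/\lambda)^j$, and note that $1\le j\le2d$. The outer edges of $\sigma$ form some cycles, together with $j$ disjoint paths from $Y$ to $X$, some of which may be single vertices. Keep only these paths and the edges from $X$ to $Y$, and contract the paths. The result is a minor with $j$ vertices and $N$ cycle covers, to which we apply Lemma~\ref{lem:regular}.
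\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:expander}]
Let $\G$ have $n$ vertices. Write $\partial(W)$ for the number of edges leaving a set $W$, which by regularity is also the number entering it. Put $\delta:=19^{-2/\alpha}/100$. Let $j$ be the largest integer for which some set $W$ satisfies
\[
d/2\le|W|\le n-jd/2\qquad\text{and}\qquad\partial(W)\le19^j\delta d^2,
\]
and fix such a set. The choice $W=V(\G)$ shows that $j\ge0$, and clearly $j\le2/\alpha$. So $\beta:=19^j\delta$ lies in $[\delta,1/100]$.

Let $B$ consist of the vertices of $W$ with more than $d/8$ out-neighbours, or more than $d/8$ in-neighbours, outside $W$. Then $|B|\le16\beta d<|W|$. We show that $\G[W\setminus B]$ is linked.

Let $|Z|\le\delta d$ and put $W':=W\setminus(B\cup Z)$. Every vertex of $W'$ has at least $7d/8-17\beta d\ge d/2$ out-neighbours in $W'$, and likewise for in-neighbours. In particular, $|W\setminus B|\ge\delta d+2$. Take distinct $u,v\in W'$, and let $X_i$ be the set of vertices reachable from $u$ by a path of length at most $i$ in $\G[W']$.

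Suppose that $i\ge1$ and $v\notin X_{i+1}$. Then $X_i$ contains no in-neighbour of $v$, so $d/2\le|X_i|\le|W|-d/2$. By the choice of $j$, we have $\partial(X_i)>19\beta d^2$. At most $\beta d^2$ of the edges leaving $X_i$ end outside $W$, and at most $17\beta d^2$ end in $B\cup Z$. Hence $|X_{i+1}\setminus X_i|>\beta d\ge\alpha\delta n$. This can happen for at most $1/(\alpha\delta)$ values of $i$, so we may take $L:=\lceil1/(\alpha\delta)\rceil+2$.
\end{proof}

\section{Zero-sum cycles and complete minors}\label{sec:proofs}

The two halves of the paper are connected by the following observation.

\begin{observation}\label{obs:minor}
If $\G$ has a weighting by $A$ with no zero-sum cycle, then so does every minor of $\G$.
\end{observation}

\begin{proof}
Deletions are harmless. Suppose that we contract $uv$, and that it is the only edge leaving $u$; the other case is symmetric. Subtract $w(uv)$ from the weight of $uv$ and add it to the weights of all edges entering $u$. This changes the weight of no cycle, and $uv$ now has weight $0$. Every cycle of the contracted digraph becomes a cycle of $\G$ of the same weight, after inserting $uv$ if necessary.
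\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c$ and $L$ be as in Theorem~\ref{thm:structure}. Choose $C\ge560L/c$ large enough that the theorem applies whenever $d\ge C$. Then $\G$ has a $(t,L)$-linked minor with $t\ge560Ld^*(A)$. Every weighting of this minor has a zero-sum cycle by Lemma~\ref{lem:linked}, and Observation~\ref{obs:minor} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:graphs}]
Let $G$ have average degree at least $2k$. By Mader's lemma, it has an undirected minor with at most $2k$ vertices and minimum degree at least $k$. R\"odl and Wysocka~\cite{RW} showed that every graph with $n$ vertices and $\Omega(n^2)$ edges has a regular subgraph of degree $\Omega(n)$. Applying this to a largest bipartite subgraph of the minor, we find that $G$ has a $d$-regular bipartite minor with $d=\Omega(k)$. Let $X$ and $Y$ be its parts. Fix a perfect matching, a spanning tree of each branch set, and an edge of $G$ representing each edge of the minor.

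As in~\cite{AK}, we turn each matched pair into a single vertex of a digraph. For each matching edge $xy$ with $x\in X$, direct the representing edge from $x$ to $y$. Direct the tree of $x$ towards this edge and the tree of $y$ away from it. Direct all other representing edges from $Y$ to $X$. This orients a subgraph of $G$, and contracting the trees and the matching gives a $(d-1)$-regular butterfly minor.

Add the weight of each vertex to the edges leaving it. If $C'$ is large enough, then Theorem~\ref{thm:main} and Observation~\ref{obs:minor} give a zero-sum directed cycle in the oriented subgraph. This is the required cycle of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
We use random branch sets, as in~\cite{Thn}. We may assume that $d$ is large. Let $\G$ be the $(t,L)$-linked minor given by Theorem~\ref{thm:structure}, with $n\le t/c$ vertices. Each of its vertices has more than $t$ in-neighbours. Choose $s=O(\sqrt{\log t})$ with $(2e^{-cs/2})^s<1/t$, and put $h:=\lfloor t/(10sL)\rfloor$.

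We pick disjoint sets $O_1,\ldots,O_h,I_1,\ldots,I_h$ of size $s$, in this order; at most $t/2$ vertices are ever used. A random $s$-set of unused vertices contains no in-neighbour of a given vertex with probability at most $e^{-cs/2}$. So we can choose each $O_i$ such that all but at most $e^{-cs/2}n$ vertices have an in-neighbour in $O_i$. A random $s$-set of unused vertices then receives no edge from $O_i$ with probability at most $(2e^{-cs/2})^s<1/h$. So we can choose each $I_j$ to receive an edge from every $O_i$.

Pick further vertices $v_1,\ldots,v_h$. Join each vertex of $I_i$ to $v_i$, and join $v_i$ to each vertex of $O_i$, by paths of length at most $L$ whose interiors avoid each other and all chosen vertices. This is possible because at most $h(2sL+1)\le t$ vertices are involved. Keep these paths, and one edge from $O_i$ to $I_j$ for all $i\ne j$. Contracting the paths gives a complete digraph of order $h=\Omega(d/\sqrt{\log d})$.
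\end{proof}

\section{Concluding remarks}\label{sec:conc}

Theorem~\ref{thm:main} finds the right degree for every finite abelian group up to an absolute constant. Our constant is very large, and for cyclic groups Sivashankar's is much better. It is tempting to guess that the construction in the introduction is nearly optimal, at least for complete digraphs and $A=\Z_p^k$. It is not: for every odd $q\ge3$ we have
\[
f(\Z_q^3)>4(q-1)=\tfrac43d^*(\Z_q^3).
\]
To see this, take a complete digraph with four parts $X_1,X_2,Y_1,Y_2$ of size $q-1$. Give the edges with tails in these parts the vectors $e_1,e_2,e_3,e_1\in\Z^3$, respectively. Then subtract $e_3$ from the edges inside $X:=X_1\cup X_2$, and subtract $e_2$ from the edges inside $Y:=Y_1\cup Y_2$. A cycle inside $X$ or inside $Y$ has a coordinate in $[1,q-1]$. For any other cycle, the three coordinates are at most $2q-2$, $q-1$ and $q-1$. Their sum is the number of edges of the cycle between $X$ and $Y$, which is positive and even. If all three were divisible by $q$, this sum would equal $q$, which is odd.

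This example has bounded rank, and so leaves the following open.

\begin{question}
Is it true that $f(\Z_p^k)=(1+o(1))(p-1)k$ for fixed $p$, as $k\to\infty$?
\end{question}

Regularity entered our proof of Theorem~\ref{thm:main} only through the existence of a regular minor of large degree. By Lemma~\ref{lem:regular}, the conclusion therefore holds for every $n$-vertex digraph with at least $\lceil Cd^*(A)\rceil^n$ cycle covers. It would be interesting to know which other conditions force such a minor. A positive answer to the next question would extend Theorems~\ref{thm:main} and~\ref{thm:clique}, with the same bounds, to digraphs of large strong connectivity.

\begin{question}
Does every strongly $k$-connected digraph have a regular butterfly minor of degree $\Omega(k)$?
\end{question}

\end{document}
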